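\documentclass{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\co}{\colon}
\newcommand{\smin}{\smallsetminus}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\admi}{\mathfrak X}
\newcommand{\admib}{\admi_{\bullet}}
\newcommand{\amb}{\mathfrak A}
\newcommand{\sA}{\mathscr A}
\newcommand{\sW}{\mathscr W}
\newcommand{\bW}{\overline{\mathscr W}}
\newcommand{\sS}{\mathcal S}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\uk}{\underline{k}}

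\begin{document}

\title{Functor calculus and general position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Reis and Weiss proved that manifold calculus computes the homology of spaces of smooth maps $L\to\RR^n$ which avoid semi-algebraic sets of multijets of large codimension. We prove this for any target manifold, without algebraicity, and also for immersions in place of smooth maps. We then pass from homology to homotopy. Under the hypotheses of Reis and Weiss, the Taylor tower of the space itself converges to its $\ZZ$-completion, and to the space if the codimension is larger by one. As applications, we obtain convergence theorems for non-$s$-equal immersions and link maps, and we show that Vassiliev's $h$-principle holds as a weak homotopy equivalence in the critical codimension $\dim L+2$.
\end{abstract}
\maketitle

\section{Introduction} \label{sec-intro}
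Spaces of smooth maps with prohibited singularities, or prohibited combinations of singularities, can be studied with the manifold calculus of \cite{We1,GW}. Reis and Weiss \cite{RW} showed, by Vassiliev's discriminant method, that the calculus recovers the homology of such a space if the target is euclidean and the prohibited multijets form semi-algebraic sets of large codimension. In this article general position takes the place of the discriminant method. Several of the hypotheses become unnecessary, and the homotopy type becomes accessible.

We begin with conditions on single jets. Let $L$ be a smooth manifold of dimension $\ell\ge1$, closed for the moment. Write $P$ for the space of $r$-jets at $0$ of maps $\RR^\ell\to\RR^n$, and $G$ for the group of $r$-jets of diffeomorphisms of $(\RR^\ell,0)$. An open $G$-invariant set $\admi\subset P$ determines a subbundle of the jet bundle on $L$, with section space $\Gamma(L;\admi)$. On the maps whose jets all lie in that subbundle we have the jet prolongation
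\begin{equation} \label{eqn-jet}
C^\infty(L,\RR^n;\admi)\lra \Gamma(L;\admi).
\end{equation}
For semi-algebraic $\admi$, Vassiliev \cite{Va} showed that (\ref{eqn-jet}) is an integral homology equivalence if $P\smin\admi$ has codimension $\ge\ell+2$, and a homotopy equivalence if it has codimension $\ge\ell+3$. See \cite{Vo} for an extension of the first statement. In the critical codimension $\ell+2$, the homotopy statement is due to Eliashberg and Mishachev \cite{EM} for generalized Morse functions. Kupers \cite{Ku} proved it, for any target manifold, when $\admi$ is also invariant under the diffeomorphisms of the target. We show that in Vassiliev's setting no additional hypothesis is needed.

\begin{thm} \label{thm-local}
If $\admi$ is semi-algebraic and $P\smin\admi$ has codimension $\ge\ell+2$, then {\rm(\ref{eqn-jet})} is a weak homotopy equivalence.
\end{thm}

This will be deduced from results in manifold calculus. Let $\sO^t(L)$ be the poset of tame open subsets of $L$. A contravariant functor (cofunctor) $F$ from $\sO^t(L)$ to spaces or spectra is \emph{good} if it turns isotopy equivalences into weak equivalences. Its Taylor approximations are
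\[ T_pF(U)=\holim_{V\in\sO p(U)}F(V),\qquad T_\infty F(U)=\holim_p T_pF(U), \]
where $\sO p(U)$ consists of the disjoint unions of at most $p$ open balls in $U$. We call $F$ \emph{analytic} if $F(U)\to T_\infty F(U)$ is a weak equivalence for all tame $U$.

\medskip
Now replace $\RR^n$, in the definition of $P$, by any smooth $n$-manifold $N$. Let $\amb$ be all of $P$, or else (if $r\ge1$ and $\ell<n$) the set of jets of immersions. Accordingly $\sA(U)$ is the space of smooth maps, or of immersions, $U\to N$. A multilocal condition is a subfunctor $\admib$ of the cofunctor $T\mapsto\amb^T$ on nonempty finite sets and injections, with each $\admi_T$ open and $G^T$-invariant. Let $\sW(U)\subset\sA(U)$ consist of the \emph{admissible} maps, those whose multijet at each nonempty finite $T\subset U$ lies in $\admi_T$. Given $f_0\in\sA(U)$, we put
\[ \bW(V)=\textup{homotopy fiber of }\sW(V)\to\sA(V)\textup{ over }f_0|V \]
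for tame $V\subset U$. If $N=\RR^n$ and $\amb=P$, then $\bW\simeq\sW$.

The following notions come from \cite{RW}. A \emph{minimal bad event} for $h\in\amb^T$ is a nonempty $S\subset T$ which is minimal with the property $h|S\notin\admi_S$. A \emph{bad event} is a nonempty union of minimal ones. Its \emph{complexity} is the largest $j$ for which it is the last term in a chain of bad events $S_0\subsetneq\dots\subsetneq S_j$. Let $B(p,j)$ be the set of $h\in\amb^p$ for which $\{1,\dots,p\}$ is a bad event of complexity $j$. Let $c(p,j)$ be its codimension, and
\[ \theta(p)=\inf\,\{\,c(p',j)-p'\ell-j~|~p'\ge p,~j\ge0\,\}. \]

The main theorem of \cite{RW} (theorems 1.3 and 4.10 there) says that the singular chain complex $\sS$ of $\sW$ is an analytic cofunctor under the following hypotheses.
\begin{itemize}
\item[(RW)] $N=\RR^n$ and $\amb=P$; the $\admi_T$ are semi-algebraic; $\admib$ is coherently open; minimal bad events have at most $\zeta$ elements, for some $\zeta$; $c(p,j)\ge p\ell+2$ for all $p,j$; and $\theta(p)\to\infty$.
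\end{itemize}
The proof there shows that $\sS\to T_p\sS$ is approximately $\theta(p)$-connected. Our only standing assumption is that admissibility on a compact set is an open condition (definition~\ref{defn-open}). It follows from (RW).

\begin{thm} \label{thm-stable}
Let $\admib$ satisfy the openness condition. Let $E$ be a connective spectrum and $\sS=E\wedge\bW_+$. Then $\sS(U)\to T_p\sS(U)$ is $(\theta(p+1)-1)$-connected for all tame $U$ and $p\ge0$. In particular $\sS$ is analytic if $\theta(p)\to\infty$.
\end{thm}

\begin{thm} \label{thm-unstable}
Let $\admib$ satisfy the openness condition, and suppose $\theta(p)\to\infty$. If $\theta(1)\ge3$, then $\sW$ and $\bW$ are analytic. If $\theta(1)\ge2$, then $T_\infty\bW(U)$ is weakly equivalent to the Bousfield--Kan completion $\ZZ_\infty\bW(U)$.
\end{thm}

With $E=H\ZZ$, theorem~\ref{thm-stable} contains the theorem of Reis and Weiss. Under their own hypotheses, the conclusion improves as follows.

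\begin{cor} \label{cor-RW}
Assume {\rm(RW)}. Then $\sS(U)\to T_p\sS(U)$ is $\lceil (p+1)/\zeta\rceil$-connected, and $T_\infty\sW(U)\simeq\ZZ_\infty\sW(U)$. The map $\sW(U)\to T_\infty\sW(U)$ is a weak equivalence if $U$ has no compact component, or if $c(p,0)\ge p\ell+3$ for all $p$.
\end{cor}

For an example outside the scope of \cite{RW}, take the \emph{non-$s$-equal immersions}, where $s\ge2$. These are the immersions under which no $s$ distinct points have the same image. For embeddings, $s=2$, the homotopy tower converges when $n\ge\ell+3$ by the much deeper work \cite{GK,GW}, and the homology tower is treated in \cite{We2}. Ducoulombier and Turchin \cite[\S1.1]{DT} point out the absence of convergence results for $s\ge3$. Arone and \v Sar\v cevi\'c \cite{AS} found, for $N=\RR^n$, a range in which the connectivity of the layers of the homology tower tends to infinity. That does not identify the limit. The next statement identifies it throughout their range, and for any $N$.

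\begin{cor} \label{cor-imm}
Let $\sW(U)$ be the space of non-$s$-equal immersions $U\to N$, and $n\ge\ell+2$. If $(s-1)n\ge s\ell+2$, then $H\ZZ\wedge\bW_+$ is analytic. If $(s-1)n\ge s\ell+3$, then $\sW$ is analytic.
\end{cor}

There is a similar result for link maps (remark~\ref{rem-link}), for which the question of connectivity estimates is raised in \cite{MV}.

\medskip
One case remains undecided. If $\theta(1)=2$, theorem~\ref{thm-unstable} gives convergence at $U$ whenever $\bW(U)$ is a nilpotent space. We prove nilpotence for Vassiliev's conditions on single jets, and this is how theorem~\ref{thm-local} is obtained. We do not know whether it holds for all multilocal conditions satisfying (RW).

\section{Bad events after Reis and Weiss} \label{sec-bad}
From now on $L$ is compact and may have a boundary. All open sets $U,V\subset L$ are understood to contain $\partial L$. Appendix~\ref{sec-spines} explains tameness, handle dimension and $\sO p$ in this setting.

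We fix a germ $\varphi$ along $\partial L$ of a smooth map, respectively an immersion, to $N$. Elements of $\sA(U)$ are required to have the same $r$-jet as $\varphi$ at the points of $\partial L$. We use the compact-open $C^\infty$ topology. We also allow $N$ to have a boundary. In that case $r\ge1$, all maps are required to be neat (transverse to $\partial N$, with $f^{-1}(\partial N)=\partial L$), and $P$ consists of the jets with values in $N\smin\partial N$.

Two standard properties of $\sA$ are needed. For immersions they come from Smale--Hirsch theory; see \cite{Hi} and \cite[2.3, 5.1]{We1}.
\begin{itemize}
\item[(A1)] If $M\subset U$ is a compact codimension zero submanifold and a neighborhood of $\partial L$, then the restriction $\sA(U)\to\sA(M)$ is a Serre fibration.
\item[(A2)] For $p\ge1$, the map $\sA(U)\to T_p\sA(U)$ is a weak equivalence.
\end{itemize}

A bad event for $f\in\sA(U)$ is a finite set $S\subset U\smin\partial L$ which is a bad event for the multijet of $f$ at $S$. Thus $\sW(U)$ consists of the maps without bad events. For compact $K$ with $\partial L\subset K\subset U$, let
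\[ \sW_K(U)=\{f\in\sA(U)~|~f\textup{ has no bad event contained in }K\}. \]

\begin{defn} \label{defn-open}
The \emph{openness condition} holds if, for all such $U$ and $K$ and all $f\in\sW_K(U)$, there is a compact neighborhood $K'\subset U$ of $K$ such that $\sW_{K'}(U)$ is a neighborhood of $f$ in $\sA(U)$.
\end{defn}

Coherent openness \cite[4.3]{RW} is the same requirement for finite subsets $K$ of open sets in $\RR^\ell$. When $\partial L\ne\emptyset$, we include in (RW) the purity hypothesis of \cite[4.7]{RW}: jets close to a jet of $\varphi$ at a boundary point take part in no bad event.

\begin{lem} \label{lem-open}
The hypotheses {\rm(RW)} imply the openness condition.
\end{lem}

\begin{proof}
Otherwise there are $f\in\sW_K(U)$, maps $g_i\to f$, and minimal bad events $S_i$ for $g_i$ contained in the $1/i$-neighborhood of $K$. Since $|S_i|\le\zeta$, a subsequence of the $S_i$ converges to a nonempty finite set $S\subset K$. By purity, $S$ does not meet $\partial L$. The multijet of $f$ at $S$ is admissible, so coherent openness at $S$ is violated.
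\end{proof}

A subset of a manifold has \emph{codimension $\ge c$} if it is contained in a countable union of $C^1$ submanifolds of codimension $\ge c$. The empty set has codimension $\infty$. For $q\ge0$ put
\[ \theta_q(p)=\inf\,\{\,c(p',j)-p'q-j~|~p'\ge p,~j\ge0\,\}. \]
Then $\theta=\theta_\ell$. Each $\theta_q$ is nondecreasing, and
\begin{equation} \label{eqn-shift}
\theta_a(p)\ge\theta_q(p)+p(q-a)\qquad\textup{for }a\le q.
\end{equation}

In the semi-algebraic case, the growth of $\theta_q$ forces much more. In particular, the inequality $c(p,j)\ge p\ell+2$ in (RW) is redundant.

\begin{prop} \label{prop-growth}
Suppose that $N=\RR^n$, that the $\admi_T$ are semi-algebraic, and that $\theta_q(p)\to\infty$. Let $e=\inf_p\,(c(p,0)-pq)$. Then
\[ e\ge2,\qquad c(p,j)\ge pq+e+2j,\qquad \theta_q(1)=e. \]
If minimal bad events have at most $\zeta$ elements, then $\theta_q(p)\ge e+\lceil p/\zeta\rceil-1$.
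\end{prop}

\begin{proof}
Let $R$ and $T$ be disjoint finite sets with $R\ne\emptyset$, and fix $h\in\amb^T$. Let $Y$ be the semi-algebraic set of $g\in\amb^R$ such that $T\cup R$ is a minimal bad event for $(h,g)$. Suppose that $Y$ is nonempty, of codimension $|R|q+\varepsilon$. We claim that $\varepsilon\ge2$.

Put $p=|T|+m|R|$ and consider $\{h\}\times Y^m\subset\amb^p$. For each of its points, the whole index set is a bad event of complexity $\ge m-1$. Hence $c(p,j)\le|T|\dim P+m(|R|q+\varepsilon)$ for some $j\ge m-1$, and so
\[ \theta_q(p)\le |T|(\dim P-q)+m(\varepsilon-1)+1. \]
Letting $m\to\infty$ proves the claim. The case $T=\emptyset$ gives $e\ge2$.

Given a point of $B(p,j)$, choose a chain of bad events $S_0\subsetneq\dots\subsetneq S_j=\{1,\dots,p\}$. It cannot be lengthened. Therefore $S_0$ is minimal and $S_i=S_{i-1}\cup B_i$ with $B_i$ minimal. There are finitely many possibilities for $(S_0,B_1,\dots,B_j)$. Fix one, and consider the semi-algebraic set of tuples for which these are all minimal bad events. The coordinates in $S_0$ range over a set of codimension $\ge|S_0|q+e$. Once the coordinates in $S_{i-1}$ are fixed, the claim shows that those in $S_i\smin S_{i-1}$ range over a set of codimension $\ge|S_i\smin S_{i-1}|q+2$. Adding up, we get $c(p,j)\ge pq+e+2j$. The other assertions follow, the last because $p\le(j+1)\zeta$.
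\end{proof}

\begin{expl} \label{expl-imm}
For non-$s$-equal immersions we take $r=1$ and let $\amb$ consist of the jets of immersions. If $\partial L\ne\emptyset$, we use neat maps and assume that $\varphi$ embeds $\partial L$ in $\partial N$. The openness condition holds. Indeed, maps close to an immersion are uniformly locally injective near $K$, so a limit of $s$-fold points is an $s$-fold point, and this cannot lie in the boundary.

A bad event with $p$ elements is a union of $b\ge1$ blocks with distinct images in $N$. Each block consists of at least $s$ points with a common image. The codimension is $(p-b)n$. The bad subevents are the nonempty subsets which meet each block in no points or in at least $s$ points, so the complexity is $j=p-b(s-1)-1$. With $e=(s-1)n-sq$ we find
\begin{equation} \label{eqn-imm}
(p-b)n-pq-j=1+b(e-1)+(p-bs)(n-q-1).
\end{equation}
If $e\ge2$ and $n\ge q+2$, it follows that
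\[ \theta_q(1)\ge e,\qquad \theta_q(p)\ge1+p\cdot\min\{(e-1)/s,~n-q-1\}. \]
\end{expl}

\section{Cubes of admissible maps} \label{sec-cubes}
We assume the openness condition from here on. A map is \emph{$c$-connected} if all its homotopy fibers are $(c-1)$-connected; every space is $(-2)$-connected. For $c$-cartesian and $c$-cocartesian cubes see \cite{Go}. We write $\uk=\{1,\dots,k\}$.

Fix a tame $U$. Let $K$ be compact, with $\partial L\subset K\subset U$. We say that $K$ has \emph{dimension $\le q$} if $K\smin\partial L$ is contained in a finite union of smooth submanifolds of dimension $\le q$.

\begin{lem} \label{lem-gp}
Let $K$ have dimension $\le q$ and let $O'\subset O$ be open subsets of $\sA(U)$. Suppose that every $f\in O\smin O'$ has a bad event in $K$ of cardinality $\ge k$ and complexity $\ge j$. Then $O'\to O$ is $(\theta_q(k)+j-1)$-connected.
\end{lem}

\begin{proof}
Let $g\co(D^d,S^{d-1})\to(O,O')$ be a map, where $d<\theta_q(k)+j$. Since $O$ and $O'$ are open, a sufficiently small change of $g$ over a compact part of $U$ does not alter its homotopy class as a map of pairs. So we may assume that the adjoint of $g$ is smooth near $D^d\times K$.

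The ordered configurations of $p$ points in $K\smin\partial L$ are covered by countably many manifolds $C$ of dimension $\le pq$, each contained in a product of coordinate charts. Taking multijets of $g$ gives smooth maps $D^d\times C\to P^p$. For $p\ge k$ and $j'\ge j$ we have
\[ c(p,j')\ge pq+j'+\theta_q(k)>\dim(D^d\times C). \]
Jets at distinct interior points can be varied independently by perturbations supported away from $\partial L$. Hence, by multijet transversality, an arbitrarily small perturbation of $g$ makes these countably many maps avoid all the $B(p,j')$ with $p\ge k$ and $j'\ge j$. The perturbed map takes values in $O'$.
\end{proof}

Let $e_1,\dots,e_k$ be pairwise disjoint, relatively open subsets of $K\smin\partial L$, where $k\ge1$. For $S\subset\uk$ put
\[ K_S=K\smin\bigcup_{i\notin S}e_i. \]
The following is the central estimate.

\begin{thm} \label{thm-cube}
If $K$ has dimension $\le q$, then the $k$-cube $S\mapsto\sW_{K_S}(U)$ is $(\theta_q(k)+k-2)$-cocartesian.
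\end{thm}

\begin{proof}
Write $X_S=\sW_{K_S}(U)$. These are open subsets of $\sA(U)$, all contained in $X_\emptyset$. Each $f\in X_\emptyset$ determines a simplicial complex $\Delta_f=\{S\subset\uk~|~f\in X_S\}$. For a simplicial complex $\Delta$ on $\uk$, we have open sets
\[ O_\Delta=\{f\in X_\emptyset~|~\Delta_f\supset\Delta\},\qquad O'_\Delta=\{f\in X_\emptyset~|~\Delta_f\supsetneq\Delta\}. \]
By lemma~\ref{lem-glue}, it suffices to find, for each $\Delta$, numbers $a$ and $b$ such that $O'_\Delta\to O_\Delta$ is $a$-connected, $|\Delta|$ is $(b-1)$-connected, and $a+b+1\ge\theta_q(k)+k-2$.

If the minimal non-faces of $\Delta$ do not cover $\uk$, then $|\Delta|$ is a cone and we can take $b=\infty$. Otherwise let $R_1,\dots,R_\lambda$ be a longest sequence of minimal non-faces in which no term is contained in the union of the earlier ones. This sequence covers $\uk$. By lemma~\ref{lem-complex} we can take $b=k-\lambda-1$.

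Now let $f\in O_\Delta\smin O'_\Delta$, so that $\Delta_f=\Delta$. For a minimal bad event $B\subset K$ of $f$, put $I(B)=\{i~|~B\cap e_i\ne\emptyset\}$. A set $S$ is a non-face of $\Delta$ exactly if it contains some $I(B)$. Hence $R_t=I(B_t)$ for suitable minimal bad events $B_1,\dots,B_\lambda\subset K$. The bad events $B_1\cup\dots\cup B_t$ increase strictly with $t$, and the last one meets every $e_i$. So it has cardinality $\ge k$ and complexity $\ge\lambda-1$. By lemma~\ref{lem-gp} we can take $a=\theta_q(k)+\lambda-2$. Then $a+b+1=\theta_q(k)+k-2$.
\end{proof}

To return from compact sets to open sets, we use the cores, spines and standard cubes of appendix~\ref{sec-spines}. Fix $f_0\in\sA(U)$.

\begin{lem} \label{lem-spine}
Let $V\subset U$ be tame, with spine $K$. In the diagram
\[
\begin{array}{ccccc}
\sW(V)&\lra&\sW_K(V)&\longleftarrow&\sW_K(U)\\
\downarrow&&\downarrow&&\downarrow\\
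\sA(V)&=&\sA(V)&\longleftarrow&\sA(U)
\end{array}
\]
the induced maps of vertical homotopy fibers over $f_0$ are weak equivalences.
\end{lem}

\begin{proof}
First replace $K$ by a core $M$ of $V$. The restrictions $\sW(V)\to\sW(M)$ and $\sA(V)\to\sA(M)$ are homotopy equivalences, because $V$ can be isotoped into $M$ and admissibility is invariant under reparameterization. The middle and right-hand columns are pullbacks of $\sW(M)\to\sA(M)$ along Serre fibrations, by (A1). So all three homotopy fibers map compatibly, by weak equivalences, to that of $\sW(M)\to\sA(M)$.

Now choose a decreasing neighborhood basis $(M_i)$ of $K$ consisting of cores. By the openness condition, $\sW_K(V)$ is the increasing union of the open sets $\sW_{M_i}(V)$, and likewise with $U$ in place of $V$. The lemma follows by passing to these unions.
\end{proof}

\begin{cor} \label{cor-cube}
Let $S\mapsto V_S$ be a standard cube of index $a$ in $U$. Then each face of dimension $m\ge1$ of the cube $S\mapsto\bW(V_S)$ is $(\theta_a(m)+m-2)$-cocartesian.
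\end{cor}

\begin{proof}
The $V_S$ have spines $K_S$ of the form considered above, where $K$ has dimension $\le a$. The diagram in lemma~\ref{lem-spine} is natural. So our cube is equivalent to the cube of homotopy fibers of the maps $\sW_{K_S}(U)\to\sA(U)$. For the face $S_0\subset S\subset S_1$, apply theorem~\ref{thm-cube} to $K_{S_1}$ and the $e_i$ with $i\in S_1\smin S_0$. Taking homotopy fibers over $\sA(U)$ commutes with homotopy colimits and preserves the connectivity of maps.
\end{proof}

\section{General position and manifold calculus} \label{sec-calc}
Here is a version of theorems~\ref{thm-stable} and~\ref{thm-unstable} which allows a boundary and uses the handle dimension instead of $\ell$. Put
\[ \sigma_q(k)=\min\sum_\alpha(\theta_q(k_\alpha)-2),\qquad \tau_q(k)=\min\sum_\alpha(\theta_q(k_\alpha)-1), \]
where the minima are taken over all ways of writing $k=\sum_\alpha k_\alpha$ with $k_\alpha\ge1$.

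\begin{thm} \label{thm-main}
Assume the openness condition. Let $U$ be tame, of handle dimension $\le q$, and let $f_0\in\sA(U)$ and $p\ge0$.
\begin{itemize}
\item[(a)] If $E$ is a connective spectrum and $\sS=E\wedge\bW_+$, then $\sS(U)\to T_p\sS(U)$ is $(\theta_q(p+1)-1)$-connected.
\item[(b)] If $\theta_q(1)\ge2$, then $\bW(U)\to T_p\bW(U)$ is $(\sigma_q(p+1)+1)$-connected. So is $\sW(U)\to T_p\sW(U)$, for $p\ge1$.
\item[(c)] If $q\ge1$, $\theta_q(1)\ge2$ and $\theta_q(k)\to\infty$, then both maps in
\[ \ZZ_\infty\bW(U)\lra T_\infty(\ZZ_\infty\bW)(U)\longleftarrow T_\infty\bW(U) \]
are weak equivalences. If moreover $\bW(U)$ is nilpotent, then $\bW(U)\to T_\infty\bW(U)$ is a weak equivalence.
\end{itemize}
\end{thm}

We shall use the higher Blakers--Massey theorem and its dual \cite[2.5, 2.6]{Go} in the following form. Let $\kappa$ be a nondecreasing function, and consider a $k$-cube of spaces.
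\begin{itemize}
\item[(BM)] If for all $m\ge1$ its $m$-dimensional faces are $\kappa(m)$-cocartesian, then it is $(1-k+\min\sum_\alpha\kappa(k_\alpha))$-cartesian.
\item[(BM$'$)] If for all $m\ge1$ its $m$-dimensional faces are $\kappa(m)$-cartesian, then it is $(k-1+\min\sum_\alpha\kappa(k_\alpha))$-cocartesian.
\end{itemize}
Combining a dimension count with (BM) is also how one gets the elementary disjunction estimates for embeddings; compare \cite{GK}. Alternating such estimates along the Bousfield--Kan resolution is an idea that we take from Dundas \cite{Du}.

\begin{proof}[Proof of (a)]
A $c$-cocartesian $k$-cube of spectra is $(c-k+1)$-cartesian. By corollary~\ref{cor-cube}, therefore, $\sS$ takes a standard $k$-cube of index $a$ to a $(\theta_a(k)-1)$-cartesian cube. For $a\le q$ and $k>p$ we have $\theta_a(k)-1\ge\theta_q(p+1)-1+k(q-a)$ by (\ref{eqn-shift}). Apply proposition~\ref{prop-conv}.
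\end{proof}

\begin{proof}[Proof of (b)]
By corollary~\ref{cor-cube} and (BM), the cofunctor $\bW$ takes a standard $k$-cube of index $a\le q$ to a $(\sigma_a(k)+1)$-cartesian cube. By (\ref{eqn-shift}) we have $\sigma_a(k)\ge\sigma_q(k)+k(q-a)$. The function $\sigma_q$ is nondecreasing, because lowering one $k_\alpha$ by $1$, or deleting it if it equals $1$, does not increase the sum. So proposition~\ref{prop-conv} gives the statement about $\bW$.

Since $T_p$ commutes with homotopy fibers, (A2) identifies $\bW(U)\to T_p\bW(U)$ with the map of homotopy fibers over $f_0$ induced by $\sW(U)\to T_p\sW(U)$. As $f_0$ is arbitrary, the statement about $\sW$ follows.
\end{proof}

\begin{proof}[Proof of (c)]
For a space $Y$, let $\ZZ Y$ be the fiber over $1$ of the augmentation of the free simplicial abelian group on the singular simplices of $Y$. It is a model for the fiber of $\Omega^\infty(H\ZZ\wedge Y_+)\to\ZZ$ over $1$. Recall from \cite{BK} that $\ZZ_\infty Y$ is the homotopy limit of a natural cosimplicial space whose terms are the iterates $\ZZ^iY$, $i\ge1$. Recall also that $Y\to\ZZ_\infty Y$ is a weak equivalence for nilpotent $Y$.

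Let $a\le q$. The function $\tau_a$ is nondecreasing, as in (b), and subadditive by its definition. Say that a cube has property $(*)$ if its $m$-dimensional faces are $(\tau_a(m)+m-1)$-cocartesian for all $m\ge1$. If a cube $Y_\bullet$ has property $(*)$, then the $m$-dimensional faces of $H\ZZ\wedge(Y_\bullet)_+$ are $\tau_a(m)$-cartesian. So are those of $\ZZ Y_\bullet$. By (BM$'$) and subadditivity, $\ZZ Y_\bullet$ has property $(*)$ again.

By corollary~\ref{cor-cube}, $\bW$ takes standard cubes of index $a$ to cubes with property $(*)$. Hence, for every $i\ge1$, the cofunctor $\ZZ^i\bW$ takes standard $k$-cubes of index $a$ to $\tau_a(k)$-cartesian cubes. Since $\tau_a(k)\ge\tau_q(k)+k(q-a)$, proposition~\ref{prop-conv} shows that
\[ \ZZ^i\bW(U)\lra T_p(\ZZ^i\bW)(U) \]
is $\tau_q(p+1)$-connected. A partition of a large number has many parts or a large part, so $\tau_q(k)\to\infty$. Therefore $\ZZ^i\bW(U)\to T_\infty(\ZZ^i\bW)(U)$ is a weak equivalence. As homotopy limits commute, so is the first map in (c).

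For the second map it suffices to show that $\bW(V)$ is simply connected for every $p$ and every $V\in\sO p(U)$. Such a $V$ has a spine $K$ for which $K\smin\partial L$ is finite. By lemma~\ref{lem-gp}, the inclusion $\sW_K(U)\to\sA(U)$ is $(\theta_0(1)-1)$-connected. Here $\theta_0(1)\ge\theta_q(1)+q\ge3$, and lemma~\ref{lem-spine} finishes the argument. The last sentence of (c) follows by naturality.
\end{proof}

\begin{proof}[Proofs of \ref{thm-stable}, \ref{thm-unstable}, \ref{cor-RW} and \ref{cor-imm}]
If $\theta_q(1)\ge3$ and $\theta_q(k)\to\infty$, then $\sigma_q(k)\to\infty$, by the argument used for $\tau_q$. So the two theorems follow from the case $q=\ell$ of theorem~\ref{thm-main}. For corollary~\ref{cor-RW}, use in addition lemma~\ref{lem-open} and proposition~\ref{prop-growth}. If $U$ has no compact component, then it has handle dimension $\le\ell-1$, and $\theta_{\ell-1}(1)\ge3$ by (\ref{eqn-shift}). For corollary~\ref{cor-imm}, use example~\ref{expl-imm}.
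\end{proof}

\begin{rem}
Take $L=D^\ell$ and $N=D^n$ in example~\ref{expl-imm}, with $f_0$ the standard inclusion. Suppose $n\ge\ell+2$ and $(s-1)n\ge s\ell+2$. Then $\bW(L)$ is connected, by lemma~\ref{lem-gp}. A $C^1$-small deformation makes any compact family of maps agree with $f_0$ near $\partial L$. Hence $\bW(L)$ is weakly equivalent to the little discs algebra of non-$s$-equal immersions modulo immersions in \cite[\S1.2]{DT}, and so it is nilpotent. By theorem~\ref{thm-main}(c), the Taylor tower converges to $\bW(L)$, even when $(s-1)n=s\ell+2$.
\end{rem}

\begin{rem} \label{rem-link}
Let $L=L_1\sqcup\dots\sqcup L_m$ be closed. A link map $L\to N$ is a map under which the $L_i$ have disjoint images. To include these, take $r=0$ and the target $N\times\{1,\dots,m\}$, and prohibit the pairs $((y,i),(y,i'))$ with $i\ne i'$. The openness condition is clear. Link maps are the admissible maps which take each $L_i$ to $N\times\{i\}$, and imposing this requirement on both $\sW$ and $\sA$ does not change the homotopy fibers. A bad event with $p$ elements and $b$ images in $N$ has $p\ge 2b$, codimension $(p-b)n$ and complexity $\le p-b-1$. So the estimates of example~\ref{expl-imm} hold with $s=2$. Thus the cofunctor of link maps is analytic if $n\ge2\ell+3$, and $E\wedge\bW_+$ is analytic if $n\ge2\ell+2$.
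\end{rem}

\section{The critical codimension} \label{sec-local}
In this section $N=\RR^n$ and $\amb=P$, and we view $P$ as the space of polynomial maps of degree $\le r$. Let $\admi\subset P$ be open, semi-algebraic and $G$-invariant, with complement $\Sigma$ of codimension $\ge\ell+2$. Assume that the jets of $\varphi$ along $\partial L$ belong to $\admi$. Put $\admi_T=\admi^T$ and $W=\sW(L)$. Write $\Gamma(V)$ for the space of admissible sections of the jet bundle over $V$ which agree with $j^r\varphi$ on $\partial L$. With a boundary allowed, theorem~\ref{thm-local} reads as follows.

\begin{thm} \label{thm-localrel}
The space $W$ is nilpotent, and jet prolongation $W\to\Gamma(L)$ is a weak homotopy equivalence.
\end{thm}

By transversality, $W$ is nonempty and connected. Loops in $W$ supported in disjoint disks commute. That alone does not make $\pi_1W$ abelian, because moving a loop into a given disk involves a conjugation; think of the stable braid group. What we need is a way to insert a given loop into a map $f$ which depends continuously on $f$.

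Let $D\subset\RR^\ell$ be the closed disk of radius $1$ about $v=(3,0,\dots,0)$.

\begin{defn}
A \emph{pattern} is a loop $u=(u_t)_{t\in\RR/\ZZ}$ of admissible maps $D\to\RR^n$ which is independent of $t$ near $\partial D$. Let $\epsilon\co D\to L\smin\partial L$ be an embedding. An \emph{$\epsilon$-copy} of $u$ is a loop $(f_t)$ in $W$ which is independent of $t$ outside $\epsilon(D)$ and satisfies $f_t\epsilon=u_t$.
\end{defn}

\begin{lem} \label{lem-generate}
The group $\pi_1W$ is normally generated by copies of patterns.
\end{lem}

\begin{proof}
Since $\sA(L)$ is an affine space, a smooth loop in $W$ bounds a smooth family $g\co D^2\to\sA(L)$. Outside a closed invariant subset of codimension $\ge\ell+3$, the set $\Sigma$ is a submanifold of codimension $\ell+2$. So for generic $g$ there are only finitely many $(z,x)\in D^2\times L$ such that $g(z)$ is inadmissible at $x$. Our loop is then a product of conjugates of loops $g|C$, where $C$ is an arbitrarily small circle about a point $z_0$ with $g(z_0)\notin W$.

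Choose disjoint disks in $L\smin\partial L$ about the inadmissible points of $g(z_0)$. Choose a function $\rho\co L\to[0,1]$ which is supported in their interiors and equals $1$ near those points. For $z\in C$, deform $g(z)$ linearly to $g(z_0)+\rho\cdot(g(z)-g(z_0))$. Nothing changes near the inadmissible points of $g(z_0)$. Elsewhere the maps stay close to $g(z_0)$, and so they stay admissible if $C$ is small. The new loop varies only in the interiors of the disks. Since admissibility is local, we may run through it in one disk at a time. So it is a product of copies of patterns.
\end{proof}

\begin{lem} \label{lem-move}
Let $(f_t)$ be an $\epsilon$-copy and $(f'_t)$ an $\epsilon'$-copy of the same pattern. If $\epsilon$ and $\epsilon'$ are isotopic, the two loops are freely homotopic in $W$. Suppose in addition that the isotopy avoids a point $x$ at which $f_0$ and $f'_0$ have the same $r$-jet. Then the homotopy can be chosen to keep the $r$-jet at $x$ fixed.
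\end{lem}

\begin{proof}
We treat the second case; for the first, omit $x$. By composing with an ambient isotopy supported away from $\partial L\cup\{x\}$, we reduce to $\epsilon=\epsilon'$. The linear path from $f_0$ to $f'_0$ is then admissible near $\epsilon(D)\cup\partial L\cup\{x\}$. As $\Sigma$ has codimension $>\ell+1$, we can perturb the path away from that set, relative to its endpoints, so that it runs in $W$. All maps on the new path agree with $u_0\epsilon^{-1}$ on $\epsilon(D)$. Replacing $u_0$ by $u_t$ there gives the homotopy.
\end{proof}

Let $\tilde W$ be the universal cover of $W$. The next proof applies the argument behind Gottlieb's evaluation subgroup \cite{Gt} to the members of an open cover.

\begin{prop} \label{prop-central}
Every copy of a pattern represents a central element $m$ of $\pi_1W$, and $(m-1)^{d+1}$ annihilates $H_d(\tilde W)$ for all $d$.
\end{prop}

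\begin{proof}
Consider an $\epsilon$-copy $(f_t)$ of $u$. Extend $\epsilon$ to a chart, which we treat as an inclusion $\RR^\ell\subset L\smin\partial L$. Approximate $f_0$ near $D$, in the $C^r$ sense, by a polynomial map $w$ for which the conclusion of lemma~\ref{lem-scale} holds. By adding to all $f_t$ one small map which equals $w-f_0$ on $D$, we may assume that $u_0=w$. Let $\Omega\subset\admi$ be the open set provided by that lemma.

\emph{An open cover.} For $i=1,2,\dots$ let $x_i=(i,0,\dots,0)$ and
\[ W_i=\{f\in W~|~j^r_{x_i}f\in\Omega\}. \]
The set $(P\smin\Omega)^k$ has codimension $\ge k$. By transversality, $W_1\cup\dots\cup W_k\to W$ is therefore $(k-1)$-connected. So the inclusion of $W'=\bigcup_iW_i$ in $W$ is a weak equivalence.

\emph{Inserting the pattern.} Let $f\in W_i$ and $h=j^r_{x_i}f$. For $0<\lambda<1/8$ we use the coordinate $y=(x-x_i)/\lambda$. Fix a smooth function $\psi(y)$ with values in $[0,1]$, equal to $1$ for $|y|\le6$ and to $0$ for $|y|\ge7$. Form a loop based at $f$ in four stages.
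\begin{itemize}
\item[(1)] Move linearly from $f$ to $f+\psi(y)(h(\lambda y)-f)$.
\item[(2)] In the region $|y|\le6$, where the map is now $h(\lambda y)$, follow the path $s\mapsto\gamma_{h,w,\lambda,s}$ of appendix~\ref{sec-scale}. At the end, the map equals $w(y)$ for $y\in D$.
\item[(3)] Run through the pattern $u$ in the region $y\in D$.
\item[(4)] Reverse stages (2) and (1).
\end{itemize}
This loop depends continuously on $(f,\lambda)$, and it does not change the $r$-jet at any $x_j$.

The loop lies in $W$ for all sufficiently small $\lambda$, locally uniformly in $f\in W_i$. For stage (1), this is because the change is $O(\lambda)$ in the $C^r$ norm with respect to $x$, by Taylor's theorem. For stage (2) it is lemma~\ref{lem-scale}, and for stage (3) it is the admissibility of $u$; in both cases we use $G$-invariance to pass from $y$ to $x$. With a partition of unity on the metrizable space $W_i$, choose a sufficiently small $\lambda$ as a continuous function of $f$. The result is a map
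\[ \mu_i\co W_i\times\RR/\ZZ\lra W_i,\qquad\mu_i(f,0)=f, \]
which takes $(W_i\cap W_j)\times\RR/\ZZ$ into $W_i\cap W_j$ for all $j$. The loop $\mu_i(f,-)$ is central in $\pi_1(W_i,f)$, since $\mu_i$ provides a torus spanned by it and any other loop at $f$.

\emph{Comparing insertions.} Contracting stages (1), (2) and (4) gives a free homotopy from $\mu_i(f,-)$ to a copy of $u$, and this keeps the $r$-jets at all $x_j$ fixed. The embedding for that copy is $y\mapsto x_i+\lambda y$, which is isotopic to $\epsilon$. By lemma~\ref{lem-move}, the loop $\mu_i(f,-)$ is freely homotopic in $W$ to $(f_t)$.

Now let $i<j$ and $f\in W_i\cap W_j$. The embeddings of $D$ used in $\mu_i(f,-)$ and $\mu_j(f,-)$ are isotopic within the half-space where the first coordinate is greater than $i$. By lemma~\ref{lem-move} with $x=x_i$, the two loops are freely homotopic in $W_i$. Thus they are conjugate in $\pi_1(W_i,f)$. One of them is central there, so they are equal.

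Hence the class $m(f)\in\pi_1(W,f)$ of $\mu_i(f,-)$ depends only on $f\in W'$. These classes correspond to each other under transport along paths in any $W_i$, and so along all paths in $W'$. Since $\pi_1W'\cong\pi_1W$, they define a central element $m$.

\emph{The action on homology.} For a nonempty finite set $S$ of positive integers, let $\tilde W_S$ be the preimage of $\bigcap_{i\in S}W_i$ in $\tilde W$. Lifting $\mu_i$, for some $i\in S$, gives a homotopy from the identity of $\tilde W_S$ to the deck transformation $m$. So $m-1$ is zero on the $E^1$ page of the Mayer--Vietoris spectral sequence
\[ E^1_{a,b}=\bigoplus_{|S|=a+1}H_b(\tilde W_S)~\Longrightarrow~H_{a+b}(\tilde W). \]
The filtration of $H_d(\tilde W)$ has $d+1$ layers, and $m-1$ is zero on each.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-localrel}]
By lemma~\ref{lem-generate} and proposition~\ref{prop-central}, the group $\pi_1W$ is abelian. It is generated by elements $m$ such that $m-1$ acts nilpotently on each $H_d(\tilde W)$.

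Finitely many of these suffice. Indeed $\pi_1W\cong H_1(\Gamma(L))$ by Vassiliev's homological theorem \cite[2.2]{RW}. Since $\admi$ is $\ell$-connected, $\pi_1\Gamma(L)$ is the cohomology group $H^\ell(L,\partial L)$ with local coefficients in $H_{\ell+1}(\admi)$. This is finitely generated because $\admi$ is semi-algebraic.

It follows that $\pi_1W$ acts nilpotently on each $H_d(\tilde W)$. A connected space whose fundamental group is nilpotent and acts nilpotently on the homology of the universal cover is nilpotent \cite[II.2.18, 2.19]{HMR}. So $W$ is nilpotent.

The openness condition holds here, and $\theta(p)\ge p(\ell+2)-p\ell-(p-1)=p+1$. By theorem~\ref{thm-main}(c), the map $W\to T_\infty\sW(L)$ is a weak equivalence. If $V$ is the disjoint union of an open collar and $p$ balls, then $\sW(V)\to\Gamma(V)$ is a weak equivalence: evaluation at the centers identifies both sides with $\admi^p$, by lemma~\ref{lem-spine} in the case of $\sW(V)$. Hence $T_\infty\sW(L)\simeq T_\infty\Gamma(L)$. Finally $\Gamma(L)\simeq T_\infty\Gamma(L)$, because a cofunctor of sections is polynomial of degree $\le1$ \cite{We1}.
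\end{proof}

\begin{rem}
The bound $\ell+2$ cannot be lowered. For $L=S^1$ and $n=1$, the condition $f'=f''=0$ has codimension $\ell+1$. The winding number of $(f',f'')$ is negative for every Morse function $f$, so (\ref{eqn-jet}) is not onto on components.
\end{rem}

\appendix
\section{Simplicial complexes and open covers} \label{sec-complex}
By a simplicial complex on $\uk$ we mean a family of subsets of $\uk$ which contains $\emptyset$ and is closed under passage to subsets. It need not contain all singletons.

Let $\sR$ be a family of nonempty subsets of $\uk$. Let $\Delta(\sR)$ be the complex of those sets which contain no member of $\sR$. Let $\lambda(\sR)$ be the greatest length of a sequence in $\sR$ in which no term is contained in the union of the earlier ones. The homological form of the next lemma is a consequence of the theory of lcm-lattices of monomial ideals \cite{GPW}. We give a direct proof of the homotopical form.

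\begin{lem} \label{lem-complex}
The space $|\Delta(\sR)|$ is $(k-\lambda(\sR)-2)$-connected.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $\lambda=\lambda(\sR)$. If the element $k$ lies in no member of $\sR$, then the complex is a cone. Otherwise the family $\sR'=\{R\in\sR~|~k\notin R\}$ on $\{1,\dots,k-1\}$ has $\lambda(\sR')\le\lambda-1$. So $|\Delta(\sR')|$ is $(k-\lambda-2)$-connected.

If $\{k\}\in\sR$, then $\Delta(\sR)=\Delta(\sR')$ and we are done. If not, the link of the vertex $k$ is $\Delta(\sR'')$, where $\sR''=\{R\smin\{k\}~|~R\in\sR\}$. Since $\lambda(\sR'')\le\lambda$, the link is $(k-\lambda-3)$-connected. Now $|\Delta(\sR)|$ is the mapping cone of $|\Delta(\sR'')|\to|\Delta(\sR')|$, so it is $(k-\lambda-2)$-connected.
\end{proof}

Next let $X_S$, for $S\subset\uk$, be open subsets of a space $X=X_\emptyset$, with $X_T\subset X_S$ whenever $S\subset T$. Define $\Delta_f$, $O_\Delta$ and $O'_\Delta$ as in the proof of theorem~\ref{thm-cube}. Thus
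\[ O_\Delta=\bigcap_{S\in\Delta}X_S,\qquad O'_\Delta=O_\Delta\cap\bigcup_{S\notin\Delta}X_S. \]

\begin{lem} \label{lem-glue}
Suppose that for each complex $\Delta$ on $\uk$ there are $a,b$ with $a+b+1\ge c$ such that $O'_\Delta\to O_\Delta$ is $a$-connected and $|\Delta|$ is $(b-1)$-connected. Then $\hocolim_{S\ne\emptyset}X_S\to X$ is $c$-connected.
\end{lem}

\begin{proof}
For open $Y\subset X$ put $H(Y)=\hocolim_{S\ne\emptyset}(X_S\cap Y)$. List the complexes on $\uk$ as $\Delta_1,\Delta_2,\dots$ so that the number of faces does not increase. Put $Y_0=\emptyset$ and $Y_i=O_{\Delta_1}\cup\dots\cup O_{\Delta_i}$. Thus $Y_i$ consists of the $f$ for which $\Delta_f$ is among $\Delta_1,\dots,\Delta_i$, and the last $Y_i$ is $X$. We show by induction that $H(Y_i)\to Y_i$ is $c$-connected.

Write $\Delta=\Delta_i$, $O=O_\Delta$ and $O'=O'_\Delta$. Then $Y_i=Y_{i-1}\cup O$ and $Y_{i-1}\cap O=O'$. So $Y_i$ is the homotopy pushout of $Y_{i-1}\leftarrow O'\to O$, and the same holds after applying $H$.

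For $S\in\Delta$ we have $X_S\supset O$, while for $S\notin\Delta$ we have $X_S\cap O=X_S\cap O'$. Taking homotopy colimits over $S$, we see that $H(O)$ is the homotopy pushout of $H(O')\leftarrow O'\times|\Delta|\to O\times|\Delta|$. Therefore $H(Y_i)$ is the homotopy pushout of
\[ H(Y_{i-1})\longleftarrow O'\times|\Delta|\lra O\times|\Delta|. \]
It follows that $H(Y_i)\to Y_i$ is the composite of a homotopy cobase change of $H(Y_{i-1})\to Y_{i-1}$ and a homotopy cobase change of
\[ \hocolim\big(O'\longleftarrow O'\times|\Delta|\lra O\times|\Delta|\big)\lra O. \]
The first of these maps is $c$-connected by induction. Each homotopy fiber of the second is the join of $|\Delta|$ with a homotopy fiber of $O'\to O$, and so it is $(a+b)$-connected. Hence the second map is $c$-connected as well.
\end{proof}

\section{Spines and Taylor approximations} \label{sec-spines}
Let $V\subset L$ be open and contain $\partial L$. A \emph{core} of $V$ is a compact codimension zero submanifold $M$, which is a neighborhood of $\partial L$, such that $V$ is obtained by attaching an open external collar to $\partial M\smin\partial L$. The set $V$ is \emph{tame} if it has a core. It has \emph{handle dimension $\le a$} if some core is built from a collar on $\partial L$ by attaching handles of index $\le a$. The poset $\sO p(V)$ consists of the disjoint unions of an open collar on $\partial L$ and at most $p$ open balls in $V$. Isotopies are stationary near $\partial L$.

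A \emph{spine} of $V$ is a compact set $K\supset\partial L$ with a neighborhood basis consisting of cores of $V$. Suppose given a handle decomposition with indices $\le a$, in which the $a$-handles are attached last and are disjoint. The union $K$ of $\partial L$ and the descending manifolds of an associated Morse function is then a spine of dimension $\le a$; the required cores are obtained by flowing downward.

Choose finitely many disjoint closed $a$-disks in the interiors of the central disks $D^a\times0$ of the $a$-handles, and divide them into $k$ groups. Let $e_i$ be the union of the interiors of the disks in the $i$-th group. Let $A_i$ be the union of the transverse disks $z\times D^{\ell-a}$ through their centers $z$, prolonged through the external collar. We call
\[ S\mapsto V_S=V\smin\bigcup_{i\notin S}A_i\qquad(S\subset\uk) \]
a \emph{standard $k$-cube of index $a$}. The set $K_S=K\smin\bigcup_{i\notin S}e_i$ is a spine of $V_S$. To get cores around it, take a thin handlebody neighborhood of $K$, delete the parts lying over slightly shrunken copies of the $e_i$ with $i\notin S$, and round the corners.

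Suppose that $a\ge1$ and that each group contains one disk from each $a$-handle. Then $V_S$ has handle dimension $\le a-1$ for $S\ne\uk$. The reason is that an $a$-disk with $m\ge1$ holes is obtained from a collar on its outer boundary by attaching $m-1$ handles of index $a-1$.

For a good cofunctor $F$, it is shown in \cite[\S\S3, 4, 10]{We1} that $T_pF$ is good and takes standard $k$-cubes with $k>p$ to cartesian cubes. Also, $F\to T_pF$ is a weak equivalence on $\sO p$. The following is the argument of Goodwillie and Weiss \cite[2.3]{GW}. We repeat it because our estimates are not linear in $k$.

\begin{prop} \label{prop-conv}
Let $U$ have handle dimension $\le q$, and let $F$ be a good cofunctor from the tame open subsets of $U$ to spaces or spectra. Fix $p\ge0$ and $c$. Suppose that, for all $a\le q$ and $k>p$, the cofunctor $F$ takes standard $k$-cubes of index $a$ to $(c+k(q-a))$-cartesian cubes. Then $F(U)\to T_pF(U)$ is $c$-connected.
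\end{prop}

\begin{proof}
Put $c_a=c+(p+1)(q-a)$. We show by induction on $a\le q$ that $F(V)\to T_pF(V)$ is $c_a$-connected if $V\subset U$ has handle dimension $\le a$.

For $a=0$, the set $V$ consists of an open collar and finitely many balls. For a set $S$ of these balls, let $V_S$ be their union with the collar. Consider
\[ F(V)\simeq\holim_SF(V_S)\lra\holim_{|S|\le p}F(V_S). \]
Remove the sets $S$ with $|S|>p$ from the indexing poset one at a time, largest first. This expresses our map as a composite of homotopy base changes of the maps $F(V_S)\to\holim_{S'\subsetneq S}F(V_{S'})$. Each of these is $c_0$-connected, so our map is too. The corresponding map for $T_pF$ is a weak equivalence by the same argument. Since $F(V_S)\simeq T_pF(V_S)$ for $|S|\le p$, the case $a=0$ follows.

For $a\ge1$, choose a standard $(p+1)$-cube of index $a$ on $V$ in which each group contains one disk from each $a$-handle. With homotopy limits taken over the proper subsets $S$, we have
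\[ F(V)\lra\holim_SF(V_S)\lra\holim_ST_pF(V_S)\stackrel{\simeq}{\longleftarrow}T_pF(V). \]
The first map is $c_a$-connected by assumption. The maps $F(V_S)\to T_pF(V_S)$ are $(c_a+p+1)$-connected by induction, and the nerve of the indexing poset has dimension $p$. So the second map is $(c_a+1)$-connected.
\end{proof}

\section{Insertion at small scales} \label{sec-scale}
We keep the notation of section~\ref{sec-local}. By Wilkie's theorem \cite{Wi}, the real field with the exponential function is o-minimal. We call a set \emph{definable} if it is definable in this structure. Semi-algebraic sets are definable, and so are projections and closures of definable sets and derivatives of definable functions.

We need the following facts from \cite[chs.~4, 7]{vdD}. A definable set is a finite union of $C^1$ submanifolds. Projection does not increase dimension. If the fibers of a definable surjection have constant dimension, then the dimensions of base and fiber add up to that of the source, and the base can always be partitioned definably according to fiber dimension. Finally, $\dim(\overline B\smin B)<\dim B$ for every nonempty definable set $B$.

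Let $\beta(t)=e^{-1/t}$ for $t>0$ and $\beta(t)=0$ otherwise. The function
\[ \chi(y)=\frac{\beta(4-|y-v|^2)}{\beta(4-|y-v|^2)+\beta(|y-v|^2-1)} \]
on $\RR^\ell$ is smooth and definable, and it equals $1$ on $D$. Its zeros are the points with $|y-v|\ge2$, and all its derivatives vanish there. Let $Q$ be the space of polynomial maps $\RR^\ell\to\RR^n$ of degree $\le r'$, for any fixed $r'\ge r$. For $h\in P$, $w\in Q$, $\lambda>0$ and $s\in[0,1]$, put
\[ \gamma_{h,w,\lambda,s}(y)=(1-s\chi(y))\,h(\lambda y)+s\chi(y)\,w(y). \]

\begin{lem} \label{lem-scale}
For each $w$ in a dense subset of $Q$, there is an open set $\Omega\subset\admi$ with the following properties.
\begin{itemize}
\item[(i)] $P\smin\Omega$ has codimension $\ge1$.
\item[(ii)] Every $h_0\in\Omega$ has a neighborhood $\Omega_0$ and a number $\lambda_0>0$ such that $\gamma_{h,w,\lambda,s}$ is admissible on $\{|y|\le6\}$ for all $h\in\Omega_0$, $\lambda\in(0,\lambda_0)$ and $s\in[0,1]$.
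\end{itemize}
\end{lem}

\begin{proof}
Let $Z$ be the definable set of all $(h,w,\lambda,s,y)$ such that $s\chi(y)>0$ and $j^r_y\gamma_{h,w,\lambda,s}\in\Sigma$. The variables $(h,\lambda,s,y)$ range over a set of dimension $\dim P+\ell+2$. If they are fixed, with $s\chi(y)>0$, then $w\mapsto j^r_y\gamma_{h,w,\lambda,s}$ is a surjective affine map $Q\to P$. So the corresponding fiber of $Z$ has dimension $\le\dim Q-\ell-2$. Therefore $\dim Z\le\dim P+\dim Q$.

Let $B\subset P\times Q\times\RR$ be the image of $Z$ under the projection to $(h,w,\lambda)$, and let
\[ B_0=\{(h,w)~|~(h,w,0)\in\overline B\,\}. \]
This set is closed. Since $\lambda>0$ on $B$, we have $B_0\times\{0\}\subset\overline B\smin B$, and so $\dim B_0<\dim P+\dim Q$. Hence, for a dense set of $w$, the set $\{h~|~(h,w)\in B_0\}$ has dimension $<\dim P$. For such a $w$, define $\Omega$ by removing this set from $\admi$. Then (i) holds.

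Let $h_0\in\Omega$. For $h$ near $h_0$ and small $\lambda>0$ we have $(h,w,\lambda)\notin B$. So $\gamma_{h,w,\lambda,s}$ is admissible wherever $s\chi(y)>0$. At a point where $s\chi(y)=0$, its jet is that of $y\mapsto h(\lambda y)$. This is admissible for $|y|\le6$, for $h$ near $h_0$ and for small $\lambda$, because $\admi$ is open, $G$-invariant and contains $h_0$.
\end{proof}

\end{document}
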